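\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Property}[theorem]{Property}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\wgd}{w.gl.dim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
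\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}

\begin{document}

\title[The weak global dimension of $F$-finite rings]{Nilpotent elements and the
weak global dimension of $F$-finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D05, 13A35; Secondary 13F30, 13D09}
\keywords{Weak dimension, Frobenius, Kunz's theorem, perfect rings,
non-Noetherian rings}

\begin{abstract}
Donadze and Thomas settled the Bazzoni--Glaz conjecture by showing that a
non-reduced Gaussian ring has infinite weak global dimension. We prove the same
statement for every $F$-finite ring of prime characteristic, with no Noetherian,
coherence or Pr\"ufer-type hypothesis. We also extend Kunz's theorem to these
rings. Finite weak global dimension does not make the Frobenius flat, but it is
characterized by a condition on the perfect closure together with a strong
idempotence condition on the Fitting ideals of the Frobenius.
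\end{abstract}

\maketitle

\section{Introduction}

In \cite{O1}, B. Osofsky showed that a ring with zero divisors whose ideals are
linearly ordered has infinite weak global dimension. Bazzoni and Glaz \cite{BG}
conjectured more generally that a Gaussian ring has weak global dimension $0$,
$1$ or $\infty$. A reduced Gaussian ring has weak global dimension at most one
\cite{G2}, so their conjecture says that nilpotent elements force the dimension
to be infinite. Donadze and Thomas proved this in \cite{DT1} for local Gaussian
rings whose nilradical has non-zero square, and in \cite{DT2} for all Gaussian
rings. Recently Zhang \cite{Z} showed that the finitistic weak dimension of a
Gaussian ring is at most two.

These proofs use the fact that a local Gaussian ring has linearly ordered ideals
modulo an ideal of square zero. The underlying question needs no such structure:
when does finite weak global dimension force a ring to be reduced? It does for
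coherent rings, because a coherent local ring of finite weak global dimension is
a domain \cite{G1}. This reason is not available in general, since a local ring
of finite global dimension can have zero divisors \cite{O2}. We answer the
question for the following class of rings.

\begin{Definition}
Let $R$ be a ring of prime characteristic $p$ with Frobenius endomorphism $F$.
Write $F^e_*R$ for the ring $R$, viewed as an $R$-algebra through $F^e$. The ring
$R$ is \emph{$F$-finite} if $F_*R$ is a finitely generated $R$-module. It is
\emph{perfect} if $F$ is bijective. Its \emph{perfect closure} is
$R_{\perf}=\varinjlim_e F^e_*R$.
\end{Definition}

The class of $F$-finite rings contains all perfect rings. It is closed under
arbitrary quotients, localizations and finitely generated extensions, so its
members need not be coherent and their nilradicals need not be nilpotent.

Kunz \cite{K} proved that a Noetherian ring of characteristic $p$ is regular if
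and only if $F_*R$ is flat. Rodicio \cite{R} showed that finite flat dimension of
$F_*R$ suffices, and criteria in terms of perfect algebras appear in
\cite{BS,BIM}. Beyond the Noetherian case, the Frobenius of a valuation ring is
flat \cite{DS}, and Lyu \cite{L} gives variants of Kunz's theorem for finitely
presented algebras over valuation rings. All of these rings are coherent. Without
coherence, an $F$-finite local domain of finite weak global dimension can have
non-flat Frobenius (Example \ref{ex:DM}). We show that the failure of flatness is
governed by ideals of the following kind. As usual, $I^{[p]}$ is the ideal
generated by the $p$th powers of the elements of $I$.

\begin{Definition}\label{def:strat}
An ideal $I\subset R$ is \emph{$F$-stratifying} if $I^{[p]}=I$, the module $R/I$
has finite flat dimension, and
\[
\Tor_i^R(R/I,R/I)=0=\Tor_i^R(F_*R,R/I)\quad\text{for all } i>0 .
\]
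\end{Definition}

Such an ideal is idempotent, since $\Tor_1^R(R/I,R/I)=I/I^2$. We can now state
our result.

\begin{MainTheorem}
Let $R$ be an $F$-finite ring of characteristic $p$. If $R$ is not reduced, then
$\wgd(R)=\infty$. More precisely, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\sup_e \fd_R(F^e_*R)<\infty$;
\item[(ii)] every Fitting ideal of the $R$-module $F_*R$ is $F$-stratifying.
\end{itemize}
They imply that $R$ is reduced and seminormal. Moreover, $\wgd(R)<\infty$ if and
only if they hold and $\wgd(R_{\perf})<\infty$.
\end{MainTheorem}

In a Noetherian ring an idempotent ideal is generated by an idempotent element.
There (ii) says that $F_*R$ is projective, which is Kunz's condition. Our theorem
does not contain that of Donadze and Thomas, since Gaussian rings need not be
$F$-finite or of prime characteristic.

The proof studies the cone $C$ of $R\to R_{\perf}$, whose first homology is the
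nilradical. We show that under (i) the nilradical is isomorphic to the $k$th
homology of the $k$th derived tensor power of $C$ for every $k\geq1$, and that
the homology of these powers vanishes above a degree independent of $k$.

In Section 3, we prove a valuative criterion and a vanishing theorem for $\Tor$
over perfect rings. In Section 4, we consider rings satisfying (i) and prove that
they are reduced. One step there propagates a highest non-vanishing $\Tor$ among
the cyclic modules over a ring with linearly ordered ideals. This idea comes from
\cite{O1} and \cite[Section 4]{DT1}, and we use it in the setting of almost ring
theory \cite{GR}. In Section 5, we treat the Fitting ideals, prove the Main
Theorem and give examples.

Throughout, rings are commutative $\Fp$-algebras with unit. Valuation rings are
domains, and fields are allowed. The residue field at a prime $\fp$ is
$\kappa(\fp)$. A valuation ring \emph{over} $A$ is an $A$-algebra which is a
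valuation ring; the structure map need not be injective.

\section{Preliminary Results}

This section fixes notation and collects the known results that we use.

Complexes are graded homologically and are bounded below. We put
$\sup X=\sup\{i\mid H_i(X)\neq0\}$, and $\tau_{\geq k}X\to X$ is the truncation
which keeps the homology in degrees $\geq k$. A complex with homology only in
degree $0$ is identified with a module. We write $X^{\otimes k}$ for the $k$th
derived tensor power.

\begin{Definition}
We write $\fd X\leq d$ if $X$ is quasi-isomorphic to a complex of flat modules
concentrated in degrees $0,\dots,d$. If there is such a $d$, then $X$ has
\emph{finite flat dimension}.
\end{Definition}

The weak global dimension $\wgd(A)$ is the supremum of the flat dimensions of all
$A$-modules. Finite flat dimension is preserved by cones, derived tensor products
and derived base change. We often use, without comment, the spectral sequence
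$H_i(X\Lt H_j(Z))\Rightarrow H_{i+j}(X\Lt Z)$.

\begin{lemma}\label{lem:epi}
Let $I\subset A$ be an ideal with $\Tor_i^A(A/I,A/I)=0$ for $i>0$. If $Z$ is a
complex whose homology is killed by $I$, then $Z\to Z\Lt_AA/I$ is a
quasi-isomorphism, that is, $I\Lt_AZ=0$. Moreover $\wgd(A/I)\leq\wgd(A)$.
\end{lemma}

\begin{proof}
For an $A/I$-module $M$ we have $M\Lt_AA/I=M\Lt_{A/I}(A/I\Lt_AA/I)=M$. The first
claim follows by the spectral sequence. It also follows that
$M\Lt_AM'=M\Lt_{A/I}M'$ for $A/I$-modules $M,M'$, which gives the second.
\end{proof}

We need two results of Bhatt and Scholze, namely \cite[Lemma 3.16]{BS} and
\cite[Proposition 11.6 and Remark 11.8]{BS}.

\begin{theorem}[\cite{BS}]\label{thm:BS}
\begin{itemize}
\item[(i)] If $Q,Q'$ are perfect algebras over a perfect ring $\Lambda$, then
$Q\otimes_\Lambda Q'$ is perfect and $\Tor_i^\Lambda(Q,Q')=0$ for $i>0$.
\item[(ii)] The Frobenius of a simplicial commutative $\Fp$-algebra $D$ induces
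the zero map on $\pi_i(D)=H_i(D)$ for $i>0$.
\end{itemize}
\end{theorem}

By (i), Lemma \ref{lem:epi} applies to every surjection of perfect rings. The
reason for (ii) is that the $p$th power of a pointed map from the sphere $S^i$ to
$D$ factors through the diagonal $S^i\to S^{pi}$, which is null-homotopic.

Next we recall derived exterior powers; see \cite{DP} and \cite[I.4.2.2]{I}. They
are obtained by applying $\bigwedge^i$ in each degree to the simplicial module
associated with a bounded flat resolution.

\begin{prop}[\cite{DP,I}]\label{prop:wedge}
Let $M$ be an $A$-module of finite flat dimension. There is a complex
$\mathbf L\!\bigwedge^iM$ of finite flat dimension with $H_0=\bigwedge^iM$. If
$B$ is an $A$-algebra such that $M\Lt_AB$ is a flat $B$-module, then
$(\mathbf L\!\bigwedge^iM)\Lt_AB$ is the flat module
$\bigwedge^i_B(M\otimes_AB)$.
\end{prop}

Over a valuation ring $W$, torsion-free modules are flat, finitely generated
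torsion-free modules are free, and finitely presented modules are direct sums of
modules $W/uW$; see \cite{FS}. Proper radical ideals are prime. If $W$ is
perfect, then so are $W/\fq$ and $W_\fq$ for every prime $\fq$, and $\fq=\fq^2$.
For a complex $Y$ and a module $M$ there are exact sequences
\begin{equation}\label{eq:kunneth}
0\to H_i(Y)\otimes_WM\to H_i(Y\Lt_WM)\to\Tor_1^W(H_{i-1}(Y),M)\to0 .
\end{equation}

Finally, let $M=A^N/K$, where $K$ need not be finitely generated. The Fitting
ideal $\Fitt_j(M)$ is generated by the minors of size $N-j$ of the matrices whose
columns lie in $K$. These ideals depend only on $M$, commute with base change and
form a chain $0=\Fitt_{-1}\subset\Fitt_0\subset\dots\subset\Fitt_N=A$, with
$\Fitt_0(M)\subset\Ann M$. If $A$ is local, then $M$ is free of rank $j$ exactly
when $\Fitt_{j-1}(M)=0$ and $\Fitt_j(M)=A$.

\section{Some results on perfect rings}

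Our first lemma is a variant of the descent results for perfect rings in
\cite{BS}. We need it for complexes which may have infinite flat dimension, so we
give a direct proof.

\begin{lemma}\label{lem:val}
Let $\Lambda$ be a perfect ring and $Y$ a complex of $\Lambda$-modules. Suppose
that the numbers $\sup(Y\Lt_\Lambda Q)$ are bounded above as $Q$ runs over the
perfect $\Lambda$-algebras, and that $\sup(Y\Lt_\Lambda W)\leq d$ for every
perfect valuation ring $W$ over $\Lambda$. Then $\sup Y\leq d$, and each non-zero
element of $H_d(Y)$ has non-zero image in $H_d(Y\Lt_\Lambda W)$ for some such
$W$.
\end{lemma}

\begin{proof}
Let $m$ be the least integer $\geq d$ which bounds all the numbers
$\sup(Y\Lt_\Lambda Q)$. We show that every non-zero
$\xi\in H_m(Y\Lt_\Lambda Q)$ remains non-zero over some perfect valuation ring
over $Q$. This forces $m=d$, and the case $Q=\Lambda$ then gives the lemma.

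Let $\Pi,\Pi_1,\Pi_2,\Pi_{12}$ be the perfect closures of
\[
\Fp[x,y],\qquad \Fp[x,y/x],\qquad \Fp[y,x/y],\qquad \Fp[x,y/x,x/y].
\]
They have bases consisting of the monomials $x^\alpha y^\beta$, with
$\alpha,\beta\in\mathbb Z[1/p]$ and $\alpha+\beta\geq0$, subject respectively to
$\alpha,\beta\geq0$, to $\beta\geq0$, to $\alpha\geq0$, and to no further
condition. Hence $0\to\Pi\to\Pi_1\oplus\Pi_2\to\Pi_{12}\to0$ is exact.

Given $a,b\in Q$, define $\Pi\to Q$ by $x\mapsto a$, $y\mapsto b$. By Theorem
\ref{thm:BS}(i), tensoring with $Q$ gives an exact sequence
\[
0\to Q\to Q_1\oplus Q_2\to Q_{12}\to0
\]
with $Q_1,Q_2,Q_{12}$ perfect. Since $H_{m+1}(Y\Lt_\Lambda Q_{12})=0$, the class
$\xi$ remains non-zero over $Q_1$ or over $Q_2$. In $Q_1$ the element $a$ divides
$b$, and in $Q_2$ the element $b$ divides $a$.

Well-order the pairs of elements of $Q$ and treat them in turn, taking direct
limits at limit ordinals. Homology commutes with direct limits. So we obtain a
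perfect $Q$-algebra over which $\xi$ is non-zero and in which, of any two
elements coming from $Q$, one divides the other. Repeat this construction
countably many times and let $W$ be the direct limit. Then $\xi$ is non-zero over
$W$, and $W$ is a non-zero perfect ring whose principal ideals are linearly
ordered. Being reduced, it is a valuation ring.
\end{proof}

The next lemma will supply the bound required in Lemma \ref{lem:val}.

\begin{lemma}\label{lem:bound}
Let $A\to S$ be a surjection of rings such that $\fd_A(F^e_*S)\leq d$ for all
$e\geq1$. Let $\Lambda\to S$ and $\Lambda\to Q$ be ring homomorphisms with
$\Lambda$ and $Q$ perfect. Then $\Tor_j^\Lambda(S,Q)=0$ for $j>d$.
\end{lemma}

\begin{proof}
Choose a simplicial resolution $Q_\bullet\to Q$ by polynomial $\Lambda$-algebras,
and put $D=Q_\bullet\otimes_\Lambda S$. This is a simplicial $S$-algebra with
flat terms and $H_j(D)=\Tor_j^\Lambda(S,Q)$. Fix $e\geq1$ and put $S'=F^e_*S$.
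The $S$-linear map $F^e\colon D\to F^e_*D$ extends to $S'$-linear maps
\[
D\Lt_AS'\xrightarrow{\ \mu\ }D\otimes_SS'\xrightarrow{\ \rho\ }F^e_*D .
\]

{\bf Step 1}. The map $\rho$ is a quasi-isomorphism.

It is the base change along $F^e_*\Lambda\to S'$ of
$Q_\bullet\otimes_\Lambda F^e_*\Lambda\to F^e_*Q_\bullet$. This is a map of flat
resolutions lifting $Q\otimes_\Lambda F^e_*\Lambda\to F^e_*Q$, which is bijective
because $\Lambda$ and $Q$ are perfect.

{\bf Step 2}. The map $\mu$ is surjective on homology.

Let $E=S\Lt_AS'$, represented by the two-sided bar complex over $\Fp$. It is a
complex of $S\otimes_{\Fp}S'$-modules, and its homology consists of modules over
$S\otimes_AS'$. This last ring is $S'$, since $A\to S$ is surjective.

The ring $\Lambda$ acts on $E$ in two ways: on the left through $\Lambda\to S$,
and on the right through $\Lambda\to S\to S'$. The two actions agree on homology.
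Apply Lemma \ref{lem:epi} to the surjection of perfect rings
$\Lambda\otimes_{\Fp}\Lambda\to\Lambda$. It shows that
\[
E\longrightarrow E\Lt_{\Lambda\otimes\Lambda}\Lambda
\]
is a quasi-isomorphism. Hence the two actions define isomorphic objects of the
derived category of $\Lambda$. For the right action, the canonical map
$E\to H_0(E)=S'$ has the section $s\mapsto1\otimes s$. So the canonical map
$E\to H_0(E)$ also has a section, in the derived category, for the left action.
Applying $Q\Lt_\Lambda-$ to it, with the left action, gives $\mu$.

{\bf Step 3}. The composite
\begin{equation}\label{eq:comp}
(\tau_{\geq1}D)\Lt_AS'\longrightarrow D\Lt_AS'\xrightarrow{\ \rho\mu\ }F^e_*D
\end{equation}
is zero on $H_j$ for $j\leq e$.

For $k\geq1$, the map $\tau_{\geq k}D\to F_*\tau_{\geq k}D$ induced by the
Frobenius is zero on $H_k$, by Theorem \ref{thm:BS}(ii). In the derived category
of $S$ it therefore factors through $F_*\tau_{\geq k+1}D$. Using this for
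$k=1,\dots,e$, we see that $\tau_{\geq1}D\to D\to F^e_*D$ factors through the
$S'$-linear map $F^e_*\tau_{\geq e+1}D\to F^e_*D$. By adjunction, so does
\eqref{eq:comp}.

Now let $j>d$ and choose $e\geq j$. The first map in \eqref{eq:comp} is
surjective on $H_j$, because $\Tor_j^A(H_0(D),S')=0$. The second is surjective on
$H_j$ by Steps 1 and 2. So Step 3 gives $H_j(D)=0$.
\end{proof}

We next consider a class of modules over a perfect valuation ring which is larger
than the class of flat modules, but behaves equally well under tensor products.

\begin{Definition}
A module $H$ over a perfect valuation ring $W$ is \emph{tame} if $u^2h=0$ implies
$uh=0$, for all $u\in W$ and $h\in H$.
\end{Definition}

Equivalently, every non-zero element of $H$ has a prime annihilator. Flat modules
are tame. So are submodules, direct sums and direct limits of tame modules.

\begin{lemma}\label{lem:tame}
Let $H,H'$ be tame modules over a perfect valuation ring $W$.
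\begin{itemize}
\item[(i)] If $H$ is finitely generated, then it is a finite direct sum of
modules $W/\fq$ with $\fq$ prime.
\item[(ii)] $H\Lt_WH'$ is a tame module.
\item[(iii)] The map $H\to\prod_{\fq\in\Spec(W)}H\otimes_W\kappa(\fq)$ is
injective.
\end{itemize}
\end{lemma}

\begin{proof}
(i): If $H\neq0$, then $\fq=\Ann H$ is the annihilator of one of the generators,
so it is prime. Over the valuation ring $W/\fq$, the quotient of $H$ by its
torsion is non-zero and free. Hence $W/\fq$ is a direct summand of $H$. We
conclude by induction on the minimal number of generators.

(ii): By (i) and direct limits, we may assume $H=W/\fq$ and $H'=W/\fq'$. Then
$H\Lt_WH'=W/(\fq+\fq')$ by Theorem \ref{thm:BS}(i).

(iii): Let $h\neq0$ and $\fq=\Ann h$. If $h$ vanishes in $H\otimes\kappa(\fq)$,
then $sh=uh'$ with $s\notin\fq$, $u\in\fq$ and $h'\in H$. Then $u^2h'=0$, so
$sh=uh'=0$. This contradicts $s\notin\fq$.
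\end{proof}

Let $u$ be a non-zero non-unit of a perfect valuation ring $W$, and let
$\fp=\sqrt{uW}$. We put $V_u=W_\fp/\bigcap_ku^kW_\fp$. This is a perfect
valuation ring of rank one, and $V_u/uV_u=W_\fp/uW_\fp$. A module over a perfect
valuation ring $(V,\fm)$ of rank one is \emph{almost zero} if it is killed by
$\fm$. Since $\fm=\fm^2$, the almost zero modules are closed under extensions, as
well as under submodules, quotients and direct limits.

\begin{lemma}\label{lem:test}
Let $Y$ be a complex over a perfect valuation ring $W$. Suppose that for all
$i>d$,
\begin{itemize}
\item[(a)] $H_i(Y\Lt_WV_u/uV_u)$ is almost zero for every non-zero non-unit $u$;
\item[(b)] $H_i(Y\Lt_W\kappa(\fq))=0$ for every prime $\fq$.
\end{itemize}
Then $\sup Y\leq d$ and $H_d(Y)$ is tame.
\end{lemma}

\begin{proof}
Let $i\geq d$ and $h\in H_i(Y)$, and suppose $u^2h=0$. To show that $uh=0$, we
may assume that $u$ is a non-zero non-unit. Put $\fp=\sqrt{uW}$. By
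\eqref{eq:kunneth} and (a) for $u^2$, the ideal $\fp$ kills
$\Tor_1^W(H_i(Y),W_\fp/u^2W_\fp)$, which is the kernel of $u^2$ on $H_i(Y)_\fp$.
Hence $su^{1/p}h=0$ for some $s\notin\fp$. Since $s$ divides $u^{1-1/p}$, we get
$uh=0$. Thus $H_i(Y)$ is tame for $i\geq d$. For $i>d$ it vanishes, by (b),
\eqref{eq:kunneth} and Lemma \ref{lem:tame}(iii).
\end{proof}

\section{Rings whose Frobenius powers have bounded flat dimension}

In this section $R$ is a ring with the following property.

\begin{Property}\label{hyp}
The ring $R$ is $F$-finite, and there is an integer $n$ with
$\fd_R(F^e_*R)\leq n$ for all $e\geq1$.
\end{Property}

Fix $a_1,\dots,a_r\in R$ with $R=R^p[a_1,\dots,a_r]$, where $R^p=F(R)$. Put
$\Phi_e=F^e_*R$ and $\Phi_\infty=R_{\perf}$, so that $\fd_R\Phi_e\leq n$ for
$1\leq e\leq\infty$. Let $C_e$ be the cone of $R\to\Phi_e$, and put $C=C_\infty$.
These complexes have finite flat dimension, and $H_1(C)$ is the nilradical of
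$R$.

\begin{prop}\label{prop:almost}
Let $(V,\fm)$ be a perfect valuation ring of rank one, let $0\neq\pi\in\fm$, and
let $\theta\colon R\to B=V/\pi V$ be a ring homomorphism. Then $H_i(C_e\Lt_RH)$
is almost zero for every $B$-module $H$, every $i>0$ and $1\leq e\leq\infty$.
\end{prop}

\begin{proof}
By a bimodule we mean an $R\otimes_{\Fp}V$-module. For a bimodule $H$, let
$F^*H=R\otimes_{F,R}H$, with $R$ acting on the first factor and $V$ on the
second. Let $T_i$ be the $i$th left derived functor of $F^*$. As a $V$-module,
$T_i(H)=\Tor_i^R(\Phi_1,H)$. The functors $T_i$ are $V$-linear, so they preserve
almost zero bimodules.

For a $B$-module $H$ and $k\geq0$, let $H^{(k)}$ be the bimodule $H$ on which $R$
acts through $\theta$ and $w\in V$ acts as $w^{p^k}$. The Frobenius is an
automorphism of $V$. So whether $H^{(k)}$ or $T_i(H^{(k)})$ is almost zero does
not depend on $k$. Let $\mathcal C$ be the class of bimodules having a finite
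filtration with factors of the form $H^{(k)}$. It is closed under sub-bimodules,
quotients and extensions.

{\bf Step 1}. Each $T_i$ maps $\mathcal C$ to itself.

If $H$ is a $B$-module, then $T_i(H^{(k)})$ is a module over the ring
$B'=R\otimes_{F,R}B$. Define $\rho\colon B'\to B$ by
$\rho(x\otimes b)=\theta(x)b^p$. Choose $b_l\in B$ with $b_l^p=\theta(a_l)$, and
let $\mathfrak d\subset\Ker\rho$ be the ideal generated by
\[
1\otimes\pi^{1/p}\quad\text{and}\quad a_l\otimes1-1\otimes b_l\quad(1\leq l\leq r).
\]
These finitely many generators have $p$th power zero, so $\mathfrak d$ is
nilpotent. In the sequence $V/\pi^{1/p}V\to B'/\mathfrak d\to B$, the first map
is surjective and the composite is bijective. Hence $B'/\mathfrak d\cong B$. The
powers of $\mathfrak d$ now give a finite filtration of $T_i(H^{(k)})$ with
factors of the form $G^{(k+1)}$, where $G$ is a $B$-module.

\smallskip
Let $t$ be the largest integer such that $T_t(H)$ is not almost zero for some
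$B$-module $H$. It exists and $0\leq t\leq n$, since $T_0(B)=B'$ maps onto
$B^{(1)}$. For $i>t$, the functor $T_i$ is almost zero on all of $\mathcal C$.

{\bf Step 2}. If $H\in\mathcal C$ and $T_t(H)$ is almost zero, then $H$ is almost
zero.

Suppose that $H$ is not almost zero. Since $T_{t+1}$ is almost zero on
$\mathcal C$, the hypothesis on $T_t(H)$ passes to sub-bimodules. It also passes
to quotients by almost zero sub-bimodules. Take the first factor in a filtration
of $H$ which is not almost zero, and then a cyclic submodule of it. This reduces
us to the case $H=V/\fc$ with $\pi\in\fc\subsetneq\fm$.

Let $v$ be the real valuation of $V$, and put $\gamma=\inf v(\fc)>0$. Let
$u\in\fm$ satisfy $v(u)<\gamma$. Given $0\neq w\in\fm$, choose $c\in\fc$ with
$v(c)<\gamma+v(w)$, and consider
\[
V/uV\longrightarrow V/\fc,\qquad z\longmapsto zc/u .
\]
If $z$ lies in the kernel, then $v(z)+v(c)-v(u)\geq\gamma$, so $v(wz)>v(u)$.
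Thus $w$ kills the kernel. Moreover $T_t$ of the image is almost zero. It follows
that $w\fm$ kills $T_t(V/uV)$. As $w$ is arbitrary, $T_t(V/uV)$ is almost zero.

Every finitely presented $B$-module has a finite filtration with factors $V/uV$
of this kind, because $V$ is perfect. Passing to direct limits, we find that
$T_t$ is almost zero on all $B$-modules. This contradicts the choice of $t$.

{\bf Step 3}. We have $t=0$.

Let $X_0=B$, and let $X_{e+1}=\mathbf LF^*X_e$, a complex of bimodules. There is
a spectral sequence
\begin{equation}\label{eq:ss}
T_i(H_j(X_e))\Longrightarrow H_{i+j}(X_{e+1}).
\end{equation}
By Step 1, all $H_j(X_e)$ lie in $\mathcal C$. We claim that $H_j(X_e)$ is almost
zero for $j>et$ and is not almost zero for $j=et$. If this holds for $e$, then
the terms of \eqref{eq:ss} with $i>t$ or $j>et$ are almost zero. The corner term
$T_t(H_{et}(X_e))$ is not almost zero, by Step 2. So the claim holds for $e+1$.
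But $X_e\simeq\Phi_e\Lt_RB$ has no homology above degree $n$. Hence $et\leq n$
for all $e$, and $t=0$.

{\bf Step 4}. Let $H$ be a $B$-module and let $e$ be finite. We now know that,
modulo almost zero modules, $F^*$ is exact on $\mathcal C$ and kills no non-zero
object. By iteration, $\Tor_i^R(\Phi_e,H)$ is almost zero for $i>0$, and
$\Phi_e\otimes_RH$ is almost zero only if $H$ is.

Let $H'=\Ker(H\to\Phi_e\otimes_RH)$. The map
$\Phi_e\otimes_RH'\to\Phi_e\otimes_RH$ is zero, so its source is a quotient of
$\Tor_1^R(\Phi_e,H/H')$. Hence $\Phi_e\otimes_RH'$ is almost zero, and so is
$H'$. This proves the proposition for finite $e$. The case $e=\infty$ follows by
taking the direct limit.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $W$ be a perfect valuation ring, $\fc\subset W$ an ideal, and $R\to W/\fc$ a
ring homomorphism.
\begin{itemize}
\item[(i)] $\sup(C^{\otimes k}\Lt_RH)\leq1$ for every $W/\fc$-module $H$ and every
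$k\geq1$.
\item[(ii)] If $\fc=0$, then $C_e\Lt_RW$ and $\Phi_e\Lt_RW$ are tame modules for
$1\leq e\leq\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X=C_e^{\otimes k}$. We first record two consequences of Proposition
\ref{prop:almost}.

Let $(V,\fm)$ be a perfect valuation ring of rank one, $\mathfrak b\neq0$ an
ideal, and $R\to V/\mathfrak b$ a homomorphism. Then for every
$V/\mathfrak b$-module $G$, the homology of $X\Lt_RG$ in positive degrees is
almost zero. This is clear if $\fm\subset\mathfrak b$. Otherwise choose
$\pi\in\fm\setminus\mathfrak b$. Then $\mathfrak b\subset\pi V$ and $\mathfrak b$
contains a power of $\pi$, so we may assume that $G$ is a $V/\pi V$-module. Now
use the proposition and induction on $k$.

Next, $\sup(X\Lt_R\kappa)\leq0$ for every perfect field $\kappa$ over $R$.
Indeed, let $V$ be the perfect closure of $\kappa[x]_{(x)}$. For $i>0$, the free
$V/xV$-module $H_i(X\Lt_R\kappa)\otimes_\kappa V/xV$ is almost zero, and hence is
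zero.

Now let $Y=X\Lt_RH$, a complex of $W$-modules, and let $M$ be $V_u/uV_u$ or
$\kappa(\fq)$. Then
\[
Y\Lt_WM=X\Lt_R(H\Lt_WM).
\]
The homology of $H\Lt_WM$ lies in degrees $0$ and $1$, and consists of modules
over the $R$-algebra $M/\fc M$. By the two facts above, Lemma \ref{lem:test}
applies with $d=1$. This gives (i).

If $\fc=0$ and $H=W$, then $H\Lt_WM=M$, and Lemma \ref{lem:test} applies with
$d=0$. So $C_e\Lt_RW$ is a tame module. As $W$ is perfect, $R\to W$ extends to
$\Phi_e$. Hence $\Phi_e\Lt_RW\simeq W\oplus(C_e\Lt_RW)$, which is also tame.
\end{proof}

\begin{lemma}\label{lem:uniform}
We have $\sup C^{\otimes k}\leq n+r+1$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Put
\[
A=R\otimes_{\Fp}\Fp[s_1,\dots,s_r]_{\perf},\qquad S=A/(s_1-a_1,\dots,s_r-a_r).
\]
The $R$-module $S$ is free on the monomials in $s_1,\dots,s_r$ with exponents in
$[0,1)$. Since $F^e_*A\cong\Phi_e\otimes_RA$, we have $\fd_A(F^e_*A)\leq n$. The
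elements $s_l-a_l$ form a regular sequence, so $F^e_*S$ has flat dimension at
most $r$ over $F^e_*A$. Therefore $\fd_A(F^e_*S)\leq n+r$ for all $e$.

Each $a_l$ is a $p$th power in $S$, so the Frobenius of $S$ is surjective. Hence
the perfect ring $\Lambda=\varprojlim_FS$ maps onto $S$. Regard
$Y=C^{\otimes k}\otimes_RS$ as a complex of $\Lambda$-modules. For a perfect
$\Lambda$-algebra $Q$,
\[
Y\Lt_\Lambda Q=C^{\otimes k}\Lt_R(S\Lt_\Lambda Q),
\]
and $\sup(S\Lt_\Lambda Q)\leq n+r$ by Lemma \ref{lem:bound}. As $C^{\otimes k}$
has finite flat dimension over $R$, the numbers $\sup(Y\Lt_\Lambda Q)$ have a
bound independent of $Q$.

If $Q=W$ is a valuation ring, then the homology of $S\Lt_\Lambda W$ consists of
modules over the $R$-algebra $S\otimes_\Lambda W$, which is a quotient of $W$. So
Lemma \ref{lem:quot}(i) gives $\sup(Y\Lt_\Lambda W)\leq n+r+1$. By Lemma
\ref{lem:val}, $\sup Y\leq n+r+1$. Since $S$ is faithfully flat over $R$, the
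lemma follows.
\end{proof}

\begin{Definition}
A complex $Y$ of $R$-modules is \emph{$R$-tame} if it has finite flat dimension
and $Y\Lt_RW$ is a tame module for every perfect valuation ring $W$ over $R$.
\end{Definition}

By Lemma \ref{lem:quot}(ii), all $C_e$ and $\Phi_e$ are $R$-tame. By Lemma
\ref{lem:tame}(ii), derived tensor products of $R$-tame complexes are $R$-tame.

\begin{theorem}\label{thm:reduced}
Let $R$ have Property \ref{hyp}. Then every $R$-tame complex $Y$ is a module, and
the map $Y\to\prod_{\fp\in\Spec(R)}Y\otimes_R\kappa(\fp)$ is injective. In
particular, $R$ is reduced.
\end{theorem}

\begin{proof}
Put $P=R_{\perf}$. The complex $Y\Lt_RP$ has finite flat dimension over $P$. So
Lemma \ref{lem:val}, with $\Lambda=P$ and $d=0$, gives $\sup(Y\Lt_RP)\leq0$. The
triangle $Y\to Y\Lt_RP\to Y\Lt_RC$ then yields
\[
H_i(Y)\cong H_{i+1}(Y\Lt_RC)\qquad(i>0).
\]
Since $Y\Lt_RC$ is again $R$-tame, we may iterate:
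\[
H_i(Y)\cong H_{i+k}(Y\Lt_RC^{\otimes k})\qquad(i>0,\ k\geq1).
\]
By Lemma \ref{lem:uniform}, the right side vanishes once $i+k>\fd Y+n+r+1$. Thus
$Y$ is a module. Taking $Y=C$, we see that the nilradical $H_1(C)$ is zero.

We now know that $H_1(Y\Lt_RC)=0$, so $Y$ embeds in $Y\otimes_RP$. By Lemma
\ref{lem:val} and Lemma \ref{lem:tame}(iii), a non-zero element of $Y$ remains
non-zero in $Y\otimes_R\kappa(\fq)$ for some prime $\fq$ of some perfect
valuation ring over $P$. It is then non-zero in $Y\otimes_R\kappa(\fp)$, where
$\fp$ is the preimage of $\fq$.
\end{proof}

\section{The Main Theorem}

We first apply Theorem \ref{thm:reduced} to a Koszul complex built from a
presentation of $F_*R$.

\begin{theorem}\label{thm:fitting}
If $R$ has Property \ref{hyp}, then every Fitting ideal $I$ of $F_*R$ is radical
and $F$-stratifying.
\end{theorem}

\begin{proof}
In this proof $W$ runs over the perfect valuation rings over $R$. Let
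$\mathcal F$ be the class of $R$-modules $M$ of finite flat dimension such that
every $M\Lt_RW$ is a flat module. If $M\in\mathcal F$, then
$\mathbf L\!\bigwedge^iM$ is $R$-tame by Proposition \ref{prop:wedge}. By Theorem
\ref{thm:reduced} it equals $\bigwedge^iM$. Hence $\mathcal F$ is closed under
exterior powers.

Write $F_*R=R^N/K$. We may assume that $I=\Fitt_{N-m}(F_*R)$ with $1\leq m\leq N$.
Since $F_*R\Lt_RW$ is a module, $K\Lt_RW$ is a submodule of $W^N$. So
$K\in\mathcal F$. Put
\[
E=\textstyle\bigwedge^mK\otimes_R(\bigwedge^mR^N)^*\in\mathcal F,
\qquad b=\binom Nm^2 .
\]
The evaluation map $E\to R$ has image $I$. Consider its Koszul complex, cut off
in degree $b$:
\[
T:\qquad 0\to\textstyle\bigwedge^bE\to\dots\to\bigwedge^2E\to E\to R\to0 .
\]
Its terms lie in $\mathcal F$. So $T$ has finite flat dimension, and
$T\Lt_RW=T\otimes_RW$. The flat module $E\otimes_RW$ has rank at most $b$, so its
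higher exterior powers vanish. Thus $T\otimes_RW$ is the whole Koszul complex of
$E\otimes_RW\to W$, and its homology is killed by $IW$.

We claim that $T$ is $R$-tame. The ideal $IW$ is a Fitting ideal of the tame
module $F_*R\otimes_RW$. The primes of $W$ are idempotent and linearly ordered.
So by Lemma \ref{lem:tame}(i), $IW$ is either $W$ or a prime $\fq$.

{\bf Case 1}. If $IW=W$, then $T\otimes_RW$ is acyclic.

{\bf Case 2}. Let $IW=\fq$. As $\fq$ is flat and idempotent, and kills the
homology of $T\otimes_RW$, the complex $\fq\otimes_W(T\otimes_RW)$ is acyclic.
Hence $T\otimes_RW\simeq T\otimes_RW/\fq$. Now $W/\fq$ is itself a perfect
valuation ring over $R$, and $I$ maps to zero in it. So $K\otimes_RW/\fq$ is a
submodule of $(W/\fq)^N$ of rank less than $m$. Its $m$th exterior power is flat
of rank zero, so $E\otimes_RW/\fq=0$. Therefore $T\otimes_RW\simeq W/\fq$, which
is tame.

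This proves the claim. By Theorem \ref{thm:reduced}, $T\simeq H_0(T)=R/I$. So
$R/I$ is $R$-tame. In particular it has finite flat dimension and embeds in a
product of fields, so $I$ is radical.

The complex $R/I\Lt_RR/I$ is $R$-tame, and hence is a module. The derived base
change of $R/I$ along $F\colon R\to R$ is also $R$-tame. Indeed, its base change
along $R\to W$ is that of $R/I$ along the composite $R\xrightarrow{F}R\to W$.
Hence $\Tor_i^R(F_*R,R/I)=0$ for $i>0$, and $R/I^{[p]}$ embeds in a product of
fields. So $I^{[p]}$ is radical, which gives $I^{[p]}=I$.
\end{proof}

The next theorem is the converse.

\begin{theorem}\label{thm:converse}
Let $R$ be $F$-finite, and suppose that every Fitting ideal of $F_*R$ is
$F$-stratifying. Then $R$ has Property \ref{hyp}. If also
$\wgd(R_{\perf})<\infty$, then $\wgd(R)<\infty$.
\end{theorem}

\begin{proof}
Let $F_*R$ have $N$ generators. Put $I_j=\Fitt_j(F_*R)$ and
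$f=\max_j\fd_R(R/I_j)$. Since $I_0$ kills $F_*R$, we have $I_0=I_0^{[p]}=0$. For
$1\leq j\leq N$, put $R_j=R/I_{j-1}$ and $\fn_j=I_j/I_{j-1}$. Then
$\fn_j=\fn_j^2=\fn_j^{[p]}$. Iterating the conditions of Definition
\ref{def:strat} gives
\begin{equation}\label{eq:bc}
F^e_*R\Lt_RR_j\simeq F^e_*R_j .
\end{equation}

{\bf Step 1}. Let $Z$ be a complex of $R$-modules such that $\fn_j$ kills
$H_i(Z\Lt_RR_j)$ for all $j$ and all $i>c$. Then $\sup Z\leq c+f$.

By Lemma \ref{lem:epi}, $R/I_j\Lt_RR_j=R/I_j$, so $\fn_j=I_j\Lt_RR_j$. By the
same lemma, $I_j\Lt_R\tau_{\geq c+1}(Z\Lt_RR_j)=0$. Since $\fd_RI_j\leq f$, we
get $\sup(Z\Lt_R\fn_j)\leq c+f$. The $\fn_j$ are the factors of a finite
filtration of $R$, so the claim follows.

{\bf Step 2}. Let $M$ be an $R_j$-module, and let $G$ be $F^e_*R_j$ or
$(R_j)_{\perf}$. Then $\fn_j$ kills $\Tor_i^{R_j}(G,M)$ for $i>0$, and kills the
kernel of $M\to G\otimes_{R_j}M$.

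Write $F_*R_j=R_j^N/K$ and $m=N-j$. By \eqref{eq:bc}, the minors of $K$ of size
$m+1$ vanish, and those of size $m$ generate $\fn_j$. Let $\delta$ be the minor
given by $m$ elements of $K$ and a set $\Sigma$ of $m$ coordinates. The adjugate
matrix gives a linear map $g\colon R_j^N\to K$, depending only on the coordinates
in $\Sigma$, such that $g(x)$ and $\delta x$ agree in these coordinates. For
$x\in K$, the other coordinates of $\delta x-g(x)$ are minors of size $m+1$, up
to sign, and so they vanish.

Thus $\delta-g$ induces a map $F_*R_j\to R_j^N$ through which multiplication by
$\delta$ factors. Hence $\delta$ kills $\Tor_i^{R_j}(F_*R_j,M)$ for $i>0$. As
$j\geq1$, there is a coordinate outside $\Sigma$. That coordinate of $\delta-g$
is a linear form on $F_*R_j$ which takes the value $\delta$. So if $\fn_j$ kills
$F_*R_j\otimes M$, then it kills every $\delta M$, and hence it kills $M$.

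Because $\fn_j^{[p]}=\fn_j$, being killed by $\fn_j$ means the same thing for the
two module structures on $\Tor_i^{R_j}(F_*R_j,M)$. So, modulo modules killed by
$\fn_j$, base change along the Frobenius of $R_j$ is exact and kills no non-zero
object. The argument of Step 4 of Proposition \ref{prop:almost} now gives the
claim.

{\bf Step 3}. Let $M$ be an $R$-module and $Z=M\Lt_RF^e_*R$. By \eqref{eq:bc},
\[
Z\Lt_RR_j=(M\Lt_RR_j)\Lt_{R_j}F^e_*R_j .
\]
By Step 2, we may apply Step 1 with $c=f$. Hence $\fd_R(F^e_*R)\leq2f$ for all
$e$.

Finally, suppose that $w=\wgd(R_{\perf})$ is finite. The ring $P_j=(R_j)_{\perf}$
is a perfect quotient of $R_{\perf}$, so $\wgd(P_j)\leq w$ by Lemma
\ref{lem:epi}. Let $M,M'$ be $R_j$-modules, and work modulo modules killed by
$\fn_j$. By Step 2, $\Tor_i^{R_j}(M,M')$ embeds in
\[
\Tor_i^{R_j}(M,M')\otimes P_j\cong H_i(M\Lt_{R_j}M'\Lt_{R_j}P_j)
\cong\Tor_i^{P_j}(M\otimes P_j,M'\otimes P_j).
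\]
So $\fn_j$ kills $\Tor_i^{R_j}(-,-)$ for $i>w$. Therefore Step 1 applies, with
$c=2f+w$, to the derived tensor product of any two $R$-modules. Thus
$\wgd(R)\leq3f+w$.
\end{proof}

Recall that a reduced ring is \emph{seminormal} if, whenever $b^3=c^2$, there is
an element $x$ with $x^2=b$ and $x^3=c$. For $x\in R_{\perf}$ and
$\fp\in\Spec(R)$, let $x(\fp)$ be the image of $x$ in $\kappa(\fp)_{\perf}$.

\begin{prop}\label{prop:sn}
If $R$ has Property \ref{hyp}, then
\[
R=\{x\in R_{\perf}\mid x(\fp)\in\kappa(\fp)\text{ for all }\fp\in\Spec(R)\}.
\]
In particular, $R$ is seminormal.
\end{prop}

\begin{proof}
As $R$ is reduced, $R\subset\Phi_e\subset R_{\perf}$. Let $x\in\Phi_e$ belong to
the right side. By Theorem \ref{thm:reduced} for $C_e=\Phi_e/R$, it suffices to
show that $x$ vanishes in $C_e\otimes_R\kappa(\fp)$ for each $\fp$.

Let $I$ be the largest Fitting ideal of $F_*R$ contained in $\fp$, and put
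$A=(R/I)_\fp$. By Theorem \ref{thm:fitting}, $A$ is reduced and
$\Phi_e\otimes_RA=F^e_*A$. The Fitting ideals of $F_*A$ are $0$ and $A$, so
$F_*A$ is free of finite rank. Hence so is $F^e_*A$, and $1$ is part of a basis.
Thus $C_e\otimes_RA$ is free. At a minimal prime $\fq$ of $A$ its localization is
$F^e_*\kappa(\fq)/\kappa(\fq)$, where $x$ vanishes by hypothesis. Since $A$ is
reduced, $x$ vanishes in $C_e\otimes_RA$, and so in $C_e\otimes_R\kappa(\fp)$.

Now let $b^3=c^2$ in $R$. Write $p=2i+3j$ with $i,j\geq0$, and put
$x=(b^ic^j)^{1/p}\in R_{\perf}$. Then $x^2=b$ and $x^3=c$. Each $x(\fp)$ is $0$
or $c(\fp)/b(\fp)$, so $x\in R$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Condition (i) is Property \ref{hyp}. It is equivalent to (ii) by Theorems
\ref{thm:fitting} and \ref{thm:converse}. It implies that $R$ is reduced and
seminormal, by Theorem \ref{thm:reduced} and Proposition \ref{prop:sn}. If
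$\wgd(R)<\infty$, then (i) holds. Also $\wgd(R_{\perf})\leq\wgd(R)$, because
$R_{\perf}$ is a direct limit of copies of $R$ and $\Tor$ commutes with direct
limits of rings. The converse is Theorem \ref{thm:converse}.
\end{proof}

\begin{cor}
Let $R$ be a ring of finite weak global dimension.
\begin{itemize}
\item[(i)] If the Frobenius of $R$ is surjective, then it is bijective.
\item[(ii)] If $R$ is $F$-finite of Krull dimension zero, then $\wgd(R)=0$.
\item[(iii)] If $(R,\fm)$ is $F$-finite and local with $\bigcap_k\fm^k=0$, then
$F_*R$ is free.
\end{itemize}
\end{cor}

\begin{proof}
In (i) and (ii) the ring is reduced, and a reduced ring of dimension zero is von
Neumann regular. In (iii) the only idempotent ideals are $0$ and $R$, so these
are the only Fitting ideals of $F_*R$.
\end{proof}

The first example below shows that condition (ii) of the Main Theorem cannot be
replaced by flatness of $F_*R$. It is a $D+M$ ring; the dimensions of such rings
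were studied in \cite{Do}. The second shows that condition (i) cannot be replaced
by $\fd_R(R_{\perf})<\infty$, although this condition implies regularity for
Noetherian local rings \cite{BIM}.

\begin{Example}\label{ex:DM}
Let $k=\Fp(s)$, and let $(V,\fm)$ be the perfect closure of $k[x]_{(x)}$. Put
$R=k+\fm\subset V$. Then $R_{\perf}=V$ and $F_*R=k^{1/p}+\fm$. So $R$ is
$F$-finite, $F_*R/R\cong k^{p-1}$ and $F_*R\otimes_Rk\cong k^p$. It follows that
the Fitting ideals of $F_*R$ are $0$, $\fm$ and $R$. The ideal
$\fm=\bigcup_ex^{1/p^e}R$ is flat and equals $\fm^{[p]}$. As $F_*R$ is
torsion-free, $\fm$ is $F$-stratifying. Hence $\wgd(R)<\infty$. But $F_*R$ has
rank one and needs $p$ generators. So it is not free, and being finitely
generated over a local ring, it is not flat.
\end{Example}

\begin{Example}
With $V$ as above, let $R=V/x\fm$. The Frobenius of $R$ is surjective, and $R$ is
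not reduced. Its maximal ideal $\fm/x\fm=\fm\otimes_VR$ is flat, so
$R_{\perf}=V/\fm$ has flat dimension at most one over $R$.
\end{Example}

Our proof that $R$ is reduced uses $F$-finiteness twice. It makes the ideal
$\mathfrak d$ in Proposition \ref{prop:almost} nilpotent, and it makes the bound
in Lemma \ref{lem:uniform} finite. We have not been able to remove it from either
place, and we leave the following question.

\begin{Question}
Is every ring of characteristic $p$ and finite weak global dimension reduced?
\end{Question}

\begin{thebibliography}{99}

\bibitem{BG} S. Bazzoni and S. Glaz, \emph{Gaussian properties of total rings of
quotients}, J. Algebra \textbf{310} (2007), 180--193.

\bibitem{BIM} B. Bhatt, S. B. Iyengar and L. Ma, \emph{Regular rings and
perfect(oid) algebras}, Comm. Algebra \textbf{47} (2019), 2367--2383.

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector
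affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem{DS} R. Datta and K. E. Smith, \emph{Frobenius and valuation rings},
Algebra Number Theory \textbf{10} (2016), 1057--1090.

\bibitem{Do} D. E. Dobbs, \emph{On the global dimensions of $D+M$}, Canad. Math.
Bull. \textbf{18} (1975), 657--660.

\bibitem{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren.
Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem{DT1} G. Donadze and V. Z. Thomas, \emph{On a conjecture on the weak
global dimension of Gaussian rings}, arXiv:1107.0440.

\bibitem{DT2} G. Donadze and V. Z. Thomas, \emph{Bazzoni--Glaz conjecture},
J. Algebra \textbf{420} (2014), 141--160.

\bibitem{FS} L. Fuchs and L. Salce, \emph{Modules over non-Noetherian domains},
Math. Surveys Monogr. 84, Amer. Math. Soc., 2001.

\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in
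Math. 1800, Springer, 2003.

\bibitem{G1} S. Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math.
1371, Springer, 1989.

\bibitem{G2} S. Glaz, \emph{The weak dimensions of Gaussian rings}, Proc. Amer.
Math. Soc. \textbf{133} (2005), 2507--2513.

\bibitem{I} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture
Notes in Math. 239, Springer, 1971.

\bibitem{K} E. Kunz, \emph{Characterizations of regular local rings of
characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{L} S. Lyu, \emph{Regular rings over valuation rings}, arXiv:2603.29104.

\bibitem{O1} B. L. Osofsky, \emph{Global dimension of commutative rings with
linearly ordered ideals}, J. London Math. Soc. \textbf{44} (1969), 183--185.

\bibitem{O2} B. L. Osofsky, \emph{A commutative local ring with finite global
dimension and zero divisors}, Trans. Amer. Math. Soc. \textbf{141} (1969),
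377--385.

\bibitem{R} A. G. Rodicio, \emph{On a result of Avramov}, Manuscripta Math.
\textbf{62} (1988), 181--185.

\bibitem{Z} X. Zhang, \emph{The finitistic weak dimensions of Gaussian rings},
arXiv:2609.38241.

\end{thebibliography}

\end{document}
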